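\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{conv}[teo]{Convention}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\calM}{\mathcal M}
\newcommand{\calB}{\mathcal B}
\newcommand{\calH}{\mathcal H}
\newcommand{\calT}{\mathcal T}
\newcommand{\hT}{\widehat{\calT}}
\newcommand{\hM}{\widehat{\calM}}
\newcommand{\GIT}{\calM^{\operatorname{GIT}}}
\newcommand{\MK}{\calM^{\operatorname{K}}}
\newcommand{\BG}{(\calB/\Gamma)^*}
\newcommand{\oBG}{\overline{\calB/\Gamma}}
\newcommand{\gquot}{/\!\!/}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
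\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Cohomology of the moduli space of cubic threefolds via weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Casalaina-Martin, Grushevsky, Hulek and Laza that determines the (intersection) Betti numbers of five compactifications of the moduli space of cubic threefolds. By purity and duality, only the upper half of each weight polynomial is needed, and the only global computation is a count of non-stable cubics up to codimension five. We also show that the Kirwan blowup and the toroidal compactification have equal Betti numbers for a formal reason, so that the arithmetic of the cusps plays no role.
\end{abstract}

\maketitle

\section{Introduction}

The ten-dimensional moduli space of smooth cubic threefolds can be compactified by invariant theory or by periods. Invariant theory gives the quotient $\GIT$, described by Allcock~\cite{All03} and Yokoyama~\cite{Yok02}, and its Kirwan blowup $\MK$. Periods give an open embedding into a ball quotient $\calB/\Gamma$, due to Allcock--Carlson--Toledo~\cite{ACT11} and Looijenga--Swierstra~\cite{LS07}, and hence a Baily--Borel compactification $\BG$ and a toroidal compactification $\oBG$. The first step $\hM$ of the Kirwan blowup maps to both $\GIT$ and $\BG$.

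Our aim is a short proof of the main result of Casalaina-Martin--Grushevsky--Hulek--Laza on these five spaces.

\begin{teo}[{\cite[Thm.~1.1]{CMGHL19}}]\label{T:main}
The five compactifications have no (intersection) cohomology in odd degree, and in even degree one has
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccccccccccc}
\hskip1.5cm j&0&2&4&6&8&10&12&14&16&18&20\\\hline
\dim H^j(\MK)&1&4&6&10&13&15&13&10&6&4&1\\
\dim IH^j(\GIT)&1&1&2&3&4&5&4&3&2&1&1\\
\dim IH^j(\hM)&1&2&3&5&6&8&6&5&3&2&1\\
\dim IH^j(\BG)&1&2&3&5&6&7&6&5&3&2&1\\
\dim H^j(\oBG)&1&4&6&10&13&15&13&10&6&4&1
\end{array}
\]
\end{teo}

\begin{conv}
Varieties are complex, fibers carry their reduced structure, and cohomology has rational coefficients. An \emph{orbifold} is a variety with at worst finite quotient singularities.
\end{conv}

\begin{rem}
In~\cite{CMGHL19} the first and last rows are found to agree by computing both. The same agreement has been observed for cubic surfaces~\cite[App.~C]{CMGHL19} and for eight points on $\PP^1$~\cite{HM22}. In none of these cases is the natural birational map an isomorphism~\cite{CMGHL22,HM22}. Proposition~\ref{P:indep} gives a general reason for the agreement.
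\end{rem}

To our knowledge, the original proof of Theorem~\ref{T:main} is the only one in the literature. It follows Kirwan's method~\cite{Kir85,Kir86,Kir89}. One computes the equivariant cohomology of the semi-stable locus from the stratification of the unstable locus, corrects it by two terms for each of three blowups, and descends again by the decomposition theorem. For $\oBG$ one then determines the Eisenstein lattices of the cusps and their isometry groups, and uses a theorem of Chevalley type.

We use instead the weight polynomial, which is additive. By Poincar\'e duality only its terms of degree at least $10$ matter. This simplifies the proof in three ways.
\begin{enumerate}
\item All non-stable cubics can be removed at once, whether semi-stable or not. Only two irreducible families are large enough to matter, and both are counted directly. No stratification of an unstable locus is used, and no normalizer is computed.
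\item An isolated singular point contributes nothing to intersection cohomology in these weights. The three middle rows therefore follow from the count and from one local number, attached to the curve of cubics with two $A_5$ points.
\item The Betti numbers of an orbifold divisor contracted to a point are determined by the resulting singularity. The last row therefore equals the first.
\end{enumerate}
The inputs specific to cubic threefolds are Allcock's classification and the ball quotient theorem, both of which the original proof also uses. We add one general tool, Saito's theory of weights~\cite{Sai90}. No result of~\cite{CMGHL19} is assumed.

Several ingredients are borrowed. Weighted Euler characteristics were used to compute intersection Betti numbers by Durfee~\cite{Dur95}; see also~\cite{CMS08}. Counting singular hypersurfaces through incidence varieties, modulo small dimension, is in the spirit of~\cite{VW15}, and division by the group goes back at least to~\cite{PS03}. Lemma~\ref{L:stalk} is a standard consequence of the decomposition theorem; compare~\cite[Lem.~9.1]{GH17} and \cite[Ch.~6]{CMGHL19}. The centers of the Kirwan blowup, their normal spaces, and the Betti numbers of the two divisors in Section~\ref{S:div} were found in~\cite{CMGHL19}, where the idea of treating one divisor as a fibration over $\PP^1$ is credited to Kirwan. We reprove what we need of these facts.

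Section~\ref{S:prelim} describes the five spaces. Sections~\ref{S:count} and~\ref{S:div} treat $\MK$, Section~\ref{S:IH} the three singular models, and Section~\ref{S:tor} the toroidal compactification.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and conventions}
We write $P_t$ and $IP_t$ for the Poincar\'e and intersection Poincar\'e polynomials, and set $q=t^2$. Rational functions are expanded in descending powers of $t$, and $O(t^k)$ stands for terms of degree \emph{at most} $k$. We write
\[
a\equiv b\quad\text{if}\quad a-b=O(t^9).
\]
By Poincar\'e duality it suffices to determine the five polynomials in Theorem~\ref{T:main} up to $\equiv$.

Let $V\cong\CC^{35}$ be the space of cubic forms in $x_0,\dots,x_4$, let $X=\PP V$, and let $G=\SL_5$. Then $\GIT=X\gquot G$, and its stable locus is $\calM^s=V^s/\GL_5$. The coordinate points of $\PP^4$ are $e_0,\dots,e_4$. The stabilizer of a point $x$ is $G_x$, with identity component $G_x^0$. If $x=[F]$ is semi-stable, then $G_x^0$ fixes $F$. Up to a character of $G_x/G_x^0$, the normal space to the orbit of $x$ is $V/J_F$, where $J_F$ is spanned by the forms $x_i\,\partial F/\partial x_j$. In particular
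\begin{equation}\label{E:jac}
\dim V/J_F=10+\dim G_x .
\end{equation}

\subsection{The GIT compactification and its Kirwan blowup}

\begin{teo}[{GIT of cubic threefolds, \cite[Thms.~1.1--1.4 and \S5]{All03}}]\label{T:allcock}
A cubic threefold is stable exactly when each of its singular points has type $A_1$, $A_2$, $A_3$ or $A_4$. Up to projective equivalence, the strictly polystable cubics are
\begin{align*}
F_\Delta&=x_0x_1x_2+x_3^3+x_4^3,\\
F_{A,B}&=Ax_2^3+x_0x_3^2+x_1^2x_4-x_0x_2x_4+Bx_1x_2x_3,\qquad (A,B)\ne(0,0).
\end{align*}
They give a point $\Delta$ and a disjoint rational curve $\calT$ in $\GIT$. If $4A\ne B^2$, the singularities of $F_{A,B}$ are two $A_5$ points, at $e_0$ and $e_4$, together with a node if $A=0$. If $4A=B^2$, one obtains the chordal cubic: the secant variety of a rational normal quartic, whose singular locus is that quartic. It gives a point $\Xi\in\calT$.
\end{teo}

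Every $F_{A,B}$ is fixed by the torus $R$ and the involution $\tau\in G$ given by
\[
R=\{\diag(\lambda^2,\lambda,1,\lambda^{-1},\lambda^{-2})\},\qquad \tau:x_i\mapsto x_{4-i}.
\]
Conjugation by $\tau$ inverts $R$.

We recall Kirwan's construction~\cite{Kir85}, with Reichstein's description of the semi-stable points~\cite{Rei89}. Let $Z\subset X^{ss}$ be the locus where the dimension of the stabilizer is maximal. It is smooth and closed, and consists of closed orbits. Let $N$ be its normal bundle. For a suitable linearization on the blowup of $Z$, the following hold.
\begin{itemize}
\item A point off the exceptional divisor is semi-stable if and only if its orbit closure in $X^{ss}$ misses $Z$.
\item A point of $\PP N_x$ is semi-stable if and only if it is so for the representation $N_x$ of $G_x^0$.
\end{itemize}
The new quotient is projective. It maps to the old one, isomorphically away from $Z/G$, and its fiber over the orbit of $x\in Z$ is $\PP N_x\gquot G_x$. One repeats this with the new semi-stable locus until all stabilizers are finite. The first step yields $\hM$, and the last yields the projective orbifold $\MK$.

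\begin{pro}[The three centers]\label{P:centers}
The construction has three steps.
\begin{enumerate}
\item The first center is the orbit of the chordal cubic. The fiber $E\subset\hM$ over $\Xi$ is the GIT quotient of binary forms of degree $12$. We denote its stable locus by $E^s$.
\item The second center is the orbit of $x=[F_\Delta]$. Here
\[
G_x^0=\{\diag(\lambda_0,\lambda_1,\lambda_2,1,1):\lambda_0\lambda_1\lambda_2=1\},\qquad
N_x=\bigoplus_{i=0}^2\langle x_i^3,\ x_i^2x_3,\ x_i^2x_4,\ x_ix_3x_4\rangle .
\]
\item For the third center $Z$, the quotient $Z/G$ is the strict transform $\hT\subset\hM$ of $\calT$. It is isomorphic to $\PP^1$, and meets $E$ in the single point $E-E^s$. Each orbit in $Z$ contains a point $x$ with $G_x^0=R$ and $\tau\in G_x$.
\end{enumerate}
\end{pro}

\begin{proof}
The chordal cubic $F=F_{1,-2}$ has the same projective automorphisms as its singular curve $x_i=u^{4-i}v^i$, namely $\PGL_2$. So $\dim V/J_F=13$. Restriction to this curve kills $J_F$ and maps $V$ onto the $13$-dimensional space of binary forms of degree $12$, which is therefore the normal space. Such a form is stable if and only if all its roots have multiplicity less than $6$. The only strictly polystable orbit is that of $u^6v^6$. The stabilizer of this point contains $\tau$ and has identity component $R$.

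The Jacobian ideal of $F_\Delta$ is $(x_0x_1,x_0x_2,x_1x_2,x_3^2,x_4^2)$. This gives the stated $N_x$. By~\eqref{E:jac} we get $\dim G_x=2$, and hence the stated $G_x^0$. By the numerical criterion, a point of $\PP N_x$ is stable if its three components are nonzero, and unstable otherwise.

Let $x=[F_{A,B}]$ with $4A\ne B^2$. The group $G_x^0$ is reductive. A maximal torus of it containing $R$ is diagonal, since $R$ has distinct weights. This torus equals $R$, since $F_{A,B}$ involves four monomials with linearly independent exponents. Moreover $G_x^0$ fixes the isolated singular point $e_0$, and so has a character that is nontrivial on $R$. A connected reductive group of rank one with a nontrivial character is a torus. Thus $G_x^0=R$.

This identifies the centers. The third consists of the orbits of $u^6v^6$ and of the non-chordal $F_{A,B}$. Hence the projective variety $Z/G$ is the union of the non-complete rational curve $\calT-\{\Xi\}$ and one point, so it equals $\hT$. It is normal because $Z$ is smooth, so it is $\PP^1$.
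\end{proof}

Let $D_{3D_4}$ and $D_{2A_5}$ be the preimages in $\MK$ of $\Delta$ and $\hT$. They are the quotients of the last two exceptional divisors, and so are projective orbifolds of dimension $9$. Setting $U=\calM^s\sqcup E^s$, an open subset of both $\hM$ and $\MK$, we have
\begin{equation}\label{E:strata}
\GIT=\calM^s\sqcup\{\Delta\}\sqcup\calT,\qquad
\hM=U\sqcup\{\Delta\}\sqcup\hT,\qquad
\MK=U\sqcup D_{3D_4}\sqcup D_{2A_5}.
\end{equation}

\subsection{The ball quotient and its compactifications}

\begin{teo}[{The ball quotient model, \cite[Thms.~1.1 and~7.1]{ACT11}, \cite{LS07}}]\label{T:ACT}
The period map is an isomorphism from $U$ to an arithmetic quotient $\calB/\Gamma$ of the $10$-ball. It extends to a morphism $\hM\to\BG$ that sends $\Delta$ and $\hT$ to the two cusps.
\end{teo}

About $\oBG$ we use only what holds for every arithmetic ball quotient~\cite{AMRT10} (see also~\cite{Beh12}). It is a projective orbifold with a morphism to $\BG$ that is an isomorphism over $\calB/\Gamma$. The fiber over each cusp is a divisor, and is the quotient of an abelian variety by a finite group.

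\section{The cohomology of the Kirwan blowup, part I: the stable locus}\label{S:count}

\subsection{Weight polynomials in general}
The weight polynomial of a variety $Y$ is
\[
w(Y)=\sum_{j,k}(-1)^{j+k}\dim\Gr^W_kH^j_c(Y)\,t^k .
\]
For example $w(\CC^n)=q^n$ and $w(\GL_n)=q^{n^2}\prod_{i=1}^n(1-q^{-i})$. We use the following standard properties~\cite{Del74,Sai90}.
\begin{itemize}
\item[(W1)] $w$ is additive over locally closed decompositions. It thus extends to constructible sets and is preserved by bijective morphisms. It is multiplicative in Zariski locally trivial fibrations. An irreducible constructible set of dimension $d$ has $w=t^{2d}+O(t^{2d-1})$.
\item[(W2)] If $Y$ is a projective orbifold, then $H^j(Y)$ is pure of weight $j$, so $w(Y)=P_t(Y)$.
\item[(W3)] Let $f:Y'\to Y$ have connected base and a fiber $\Phi$. If all the sheaves $R^if_!\QQ$ are constant, then $w(Y')=w(Y)w(\Phi)$, since the Leray spectral sequence respects weights.
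\item[(W4)] If $\GL_n$ acts on $Y$ with finite stabilizers and a good geometric quotient, then $w(Y)=w(\GL_n)\,w(Y/\GL_n)$.
\end{itemize}
Here (W4) is a case of (W3). Translations act trivially on $H^\bullet_c(\GL_n)$, so each orbit map identifies the compactly supported cohomology of the orbit with $H^\bullet_c(\GL_n)$, independently of the base point. By Luna's slice theorem these identifications trivialize the sheaves $R^if_!\QQ$.

\subsection{The case of cubic threefolds}

\begin{pro}[The stable loci]\label{P:count}
We have
\begin{align*}
w(\calM^s)&\equiv q^{10}+q^9+2q^8+3q^7+4q^6+4q^5,\\
w(E^s)&\equiv q^9+q^8+2q^7+2q^6+3q^5 .
\end{align*}
\end{pro}

A cubic form singular at $e_0$ is $x_0Q+C$, with $Q$ and $C$ forms of degrees $2$ and $3$ in $x_1,\dots,x_4$. The \emph{corank} of the singular point is $4-\operatorname{rank}Q$. Let $\Sigma_D\subset V$ be the closed set of forms with a singular point of corank at least $2$. Let $\Sigma_A\subset V$ be the set of forms with a singular point of corank $1$ that is not of type $A_2$, $A_3$ or $A_4$. By Theorem~\ref{T:allcock},
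\[
V-V^s=\Sigma_D\cup\Sigma_A .
\]
The proposition will follow from one lemma for each of these sets.

\begin{lem}\label{L:D}
$w(\Sigma_D)=q^{31}+q^{30}+O(q^{29})$.
\end{lem}

\begin{proof}
The quadratic forms of rank $2$ in four variables fiber over the Grassmannian of their kernels, with fiber the nondegenerate binary forms. Their weight polynomial is
\[
(q^4+q^3+2q^2+q+1)(q^3-q^2)=q^7+O(q^5).
\]
The forms of smaller rank have dimension $4$. So the variety $I_D$ of pairs $(F,p)$, with $p$ a singular point of $F$ of corank at least $2$, satisfies
\[
w(I_D)=w(\PP^4)\cdot\bigl(q^7+O(q^5)\bigr)\cdot q^{20}=q^{31}+q^{30}+O(q^{29}).
\]

Suppose that $F$ has two such points, say $e_0$ and $e_1$. Then
\[
F=x_0x_1\ell+x_0Q_0+x_1Q_1+C,
\]
where $\ell,Q_0,Q_1,C$ are forms in $x_2,x_3,x_4$, and both $x_1\ell+Q_0$ and $x_0\ell+Q_1$ have rank at most $2$. If $\ell\ne0$, then $\ell$ divides $Q_0$ and $Q_1$, which leaves $3+3+3+10=19$ parameters. If $\ell=0$, then $Q_0$ and $Q_1$ are degenerate, which leaves $5+5+10=20$. The two points move in $8$ parameters. Thus $I_D\to\Sigma_D$ is bijective after removing sets of dimension at most $28$ from both sides.
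\end{proof}

\begin{lem}\label{L:A}
The set $\Sigma_A$ is constructible, irreducible of dimension $30$, and not contained in $\Sigma_D$.
\end{lem}

\begin{proof}
A singular point of corank $1$ determines a line through it, the kernel of its quadratic part. The flags consisting of a point on a line form a homogeneous space of dimension $7$. For the flag $e_0\in\overline{e_0e_1}$, put $y=(x_2,x_3,x_4)$. The corresponding cubics are uniquely written as
\[
F=x_0Q(y)+ax_1^3-2x_1^2Q(v,y)+x_1Q'(y)+C(y),
\]
where $Q$ is a nondegenerate quadratic form with polarization $Q(\cdot,\cdot)$, $Q'$ is quadratic, $C$ is cubic, $a\in\CC$ and $v\in\CC^3$. These are $26$ parameters. Setting $x_0=1$ and replacing $y$ by $y+x_1^2v$ gives
\[
Q(y)+ax_1^3-Q(v)x_1^4+Q'(v)x_1^5
\]
plus terms of order at least $3$ that lie in the ideal $(x_1^3,y)^2$. Under the splitting lemma these extra terms change the function of $x_1$ only by a multiple of $x_1^6$. So the point fails to be of type $A_2$, $A_3$ or $A_4$ exactly when
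\[
a=Q(v)=Q'(v)=0 .
\]
Every component of this locus has dimension at least $23$. The part with $v=0$ has dimension $22$. The part with $v\ne0$ is open in a vector bundle of rank $20$ over $\CC^3-\{0\}$. Hence the locus is irreducible of dimension $23$.

Letting the flag vary, we see that $\Sigma_A$ is the image of an irreducible $30$-dimensional variety of pairs $(F,p)$. The only singularities of $F_{1,0}$ are two $A_5$ points. So the fiber over $F_{1,0}$ is finite and nonempty, which gives $\dim\Sigma_A=30$, and $F_{1,0}\notin\Sigma_D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:count}]
Lemma~\ref{L:A} gives $w(\Sigma_A-\Sigma_D)=q^{30}+O(t^{59})$. With Lemma~\ref{L:D} and (W4) we obtain
\[
w(\calM^s)=\frac{q^{35}-q^{31}-2q^{30}+O(t^{59})}{q^{25}\prod_{i=1}^5(1-q^{-i})}
\equiv(q^{10}-q^6-2q^5)(1+q^{-1}+2q^{-2}+3q^{-3}+5q^{-4}+7q^{-5}),
\]
which is the first formula. The non-stable binary forms of degree $12$ are those divisible by the sixth power of a linear form, and they have dimension $8$. Hence
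\[
w(E^s)=\frac{q^{13}+O(q^8)}{q^4(1-q^{-1})(1-q^{-2})},
\]
which is the second.
\end{proof}

\section{The cohomology of the Kirwan blowup, part II: the exceptional divisors}\label{S:div}

\subsection{The exceptional fibers in general}
One lemma covers both divisors. It requires no knowledge of the finite part of a stabilizer beyond the permutations that it induces.

\begin{lem}\label{L:sym}
Let $K$ be an algebraic group whose identity component $K^0$ is a torus of rank $r-1\ge1$. Let $\chi_1,\dots,\chi_r$ be characters of $K^0$ whose only linear relation, up to scale, is $\sum\chi_i=0$. Let $N=N_1\oplus\dots\oplus N_r$ be a representation of $K$, where $\dim N_i=m$ and $K^0$ acts on $N_i$ with weights that are positive multiples of $\chi_i$. Then $K$ permutes the $N_i$.

If every permutation occurs, then $\Phi=\PP N\gquot K$ is an orbifold with the Betti numbers of $\Sym^r\PP^{m-1}$, and the natural map $H^\bullet(B(K\times\CC^*))\to H^\bullet(\Phi)$ is surjective. Here $\CC^*$ acts on $N$ by scaling.
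\end{lem}

\begin{proof}
The group $K$ acts linearly on the characters of $K^0$ and preserves the set of weights of $N$. So it permutes the rays through the $\chi_i$, and hence the $N_i$. By the numerical criterion, the cone over the semi-stable locus is $N^\circ=\prod(N_i-\{0\})$.

Put $T=K^0\times\CC^*$. Any $r$ characters of $T$ of the form $(a_i\chi_i,b_i)$, $i=1,\dots,r$, with $a_i,b_i>0$, are linearly independent. Indeed, the first coordinate forces the coefficients of a relation to have a common sign, and the second then forces them to vanish. In particular $T$ has finite stabilizers on $N^\circ$, so $\Phi=N^\circ/(K\times\CC^*)$ is an orbifold.

Let $y_i$ be the sum and $\varepsilon_i$ the product of the $T$-weights of $N_i$, as elements of $S=H^\bullet(BT)$. By the same independence, $S=\QQ[y_1,\dots,y_r]$ and the only common zero of $\varepsilon_1,\dots,\varepsilon_r$ is the origin. The Euler classes $\varepsilon_i$ thus form a regular sequence, and $r$ applications of the Gysin sequence give $H^\bullet_T(N^\circ)=S/(\varepsilon_1,\dots,\varepsilon_r)$. The group $K$ permutes the $y_i$ and the $\varepsilon_i$ as it does the $N_i$. Therefore
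\[
H^\bullet(\Phi)=\bigl(S/(\varepsilon_1,\dots,\varepsilon_r)\bigr)^{\mathfrak S_r},
\]
which is a quotient of $S^{\mathfrak S_r}=H^\bullet(B(K\times\CC^*))$. By the Koszul resolution, the graded $\mathfrak S_r$-character of $S/(\varepsilon_1,\dots,\varepsilon_r)$ does not change if each $\varepsilon_i$ is replaced by $y_i^m$. The ring then becomes $H^\bullet((\PP^{m-1})^r)$.
\end{proof}

Recall that $b_{2k}(\Sym^r\PP^{m-1})$ is the number of partitions of $k$ into at most $r$ parts, each less than $m$, and that the odd Betti numbers vanish.

\subsection{The case of cubic threefolds}

\begin{pro}[The $3D_4$ divisor]\label{P:3D4}
$P_t(D_{3D_4})=1+q+2q^2+3q^3+3q^4+3q^5+3q^6+2q^7+q^8+q^9$.
\end{pro}

\begin{proof}
Every permutation of $x_0,x_1,x_2$, multiplied by its sign, lies in $G$ and fixes $[F_\Delta]$. By Proposition~\ref{P:centers}(2), Lemma~\ref{L:sym} applies with $r=3$ and $m=4$.
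\end{proof}

\begin{pro}[The $2A_5$ divisor]\label{P:2A5}
Every fiber $\Phi$ of $f:D_{2A_5}\to\hT$ is an orbifold of dimension $8$ with
\[
P_t(\Phi)=1+q+2q^2+2q^3+3q^4+2q^5+2q^6+q^7+q^8 .
\]
The sheaves $R^if_*\QQ$ are constant, and $P_t(D_{2A_5})=(1+q)P_t(\Phi)$.
\end{pro}

\begin{proof}
Take $x\in Z$ as in Proposition~\ref{P:centers}(3). We have $\dim Z=1+23$, so $\dim N_x=10$. The center $Z$ contains all semi-stable points fixed by $R$, so $0$ is not a weight of $R$ on $N_x$. The involution $\tau$ exchanges the positive and negative weights. Thus Lemma~\ref{L:sym} applies to $K=G_x$ with $r=2$ and $m=5$, and gives $P_t(\Phi)$.

Since $\tau$ inverts $R$, we have $H^\bullet(BG_x)=\QQ[\chi^2]$, where $\chi$ is the character $\lambda$ of $R$. The class $c_2\in H^4(BG)$ restricts to $-5\chi^2$. By Lemma~\ref{L:sym}, the map $H^\bullet(B(G\times\CC^*))\to H^\bullet(\Phi)$ is therefore surjective. It factors through $H^\bullet(D_{2A_5})$, because $D_{2A_5}$ is the quotient of an open subset of the normal bundle by $G\times\CC^*$, acting with finite stabilizers. So $R^if_*\QQ$ is a quotient of a constant sheaf. All its stalks have the same dimension, hence it is constant. The last formula follows from (W2), (W3) and $\hT\cong\PP^1$.
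\end{proof}

\subsection{Adding the contributions}
By (W2) and~\eqref{E:strata}, $P_t(\MK)$ is the sum of four weight polynomials. Their terms of degree at least $10$ in $t$ are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cccccc|l}
&q^{10}&q^9&q^8&q^7&q^6&q^5&\\\hline
\calM^s&1&1&2&3&4&4&\text{Proposition~\ref{P:count}}\\
E^s&&1&1&2&2&3&\text{Proposition~\ref{P:count}}\\
D_{3D_4}&&1&1&2&3&3&\text{Proposition~\ref{P:3D4}}\\
D_{2A_5}&&1&2&3&4&5&\text{Proposition~\ref{P:2A5}}\\\hline
\MK&1&4&6&10&13&15&
\end{array}
\]
This proves the first row of Theorem~\ref{T:main}.

\section{The intersection cohomology of $\GIT$, $\hM$ and $\BG$}\label{S:IH}

\subsection{The boundary contribution in general}
Let $Y$ be an irreducible projective variety of dimension $n\ge2$. Let $I_Y$ be its intersection complex, shifted so that $H^j(Y,I_Y)=IH^j(Y)$. We use the following facts~\cite{BBD82,Sai90}.
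\begin{itemize}
\item[(I1)] On any open orbifold subset, $I_Y=\QQ$. For $i>0$, the support of $\calH^i(I_Y)$ has dimension less than $n-i$.
\item[(I2)] For $S\subset Y$ locally closed, $H^j_c(S,I_Y)$ has a mixed Hodge structure with weights at most $j$, compatible with the usual exact sequences. The group $IH^j(Y)$ is pure of weight $j$.
\item[(I3)] If $f:M\to Y$ is a birational morphism from a projective orbifold, then $I_Y$ is a direct summand of $Rf_*\QQ$, compatibly with weights.
\end{itemize}

\begin{lem}\label{L:upper}
Let $Y^\circ\subset Y$ be an open orbifold subset. Suppose that its complement is the disjoint union of a finite set and a smooth curve $C$, possibly empty, on which the sheaves $\calH^i(I_Y)$ are locally constant. Then
\[
IP_t(Y)=w(Y^\circ)+\delta\,t^n+O(t^{n-1}),\qquad\text{where}\quad
\delta=\dim\Gr^W_nH^2_c\bigl(C,\calH^{n-2}(I_Y)\bigr).
\]
\end{lem}

\begin{proof}
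The polynomial $\sum(-1)^{j+k}\dim\Gr_k^WH^j_c(S,I_Y)\,t^k$ is additive in $S$. It equals $IP_t(Y)$ for $S=Y$ and $w(Y^\circ)$ for $S=Y^\circ$. If $S$ is a point, then only degrees $j<n$ occur by (I1), and so only weights $k<n$ by (I2). On $C$, the sheaves $\calH^i(I_Y)$ vanish for $i>n-2$ by (I1). So $H^j_c(C,I_Y)$ vanishes for $j>n$, and equals $H^2_c(C,\calH^{n-2}(I_Y))$ for $j=n$. By (I2), the contribution of $C$ is $\delta\,t^n+O(t^{n-1})$.
\end{proof}

\begin{lem}\label{L:stalk}
Let $f:M\to Y$ be as in \textup{(I3)}, and let $S\subset Y$ be a smooth connected locally closed subvariety of codimension $c>0$. Suppose that near $S$ the map $f$ is an isomorphism over the complement of $S$, that the sheaves $R^if_*\QQ|_S$ are locally constant, and that a fiber $\Phi$ over $S$ is an orbifold of pure dimension $c-1$. Then the sheaves $\calH^i(I_Y)|_S$ are locally constant, and
\[
\operatorname{rank}\calH^i(I_Y)|_S=b_i(\Phi)-b_{i-2}(\Phi)\qquad\text{for }i<c .
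\]
\end{lem}

\begin{proof}
Near $S$, write $Rf_*\QQ=I_Y\oplus L$ with $L$ supported on $S$. The cohomology sheaves of both summands are locally constant on $S$. Let $l_i$ be the rank of $\calH^i(L)$. Both $Rf_*\QQ[n]$ and $I_Y[n]$ are Verdier self-dual, so $l_i=l_{2c-i}$. For $j\ge c$ we have $\calH^j(I_Y)|_S=0$ by (I1), and thus $l_j=b_j(\Phi)$. For $i<c$, Poincar\'e duality on $\Phi$ now gives $l_i=b_{2c-i}(\Phi)=b_{i-2}(\Phi)$.
\end{proof}

\subsection{The case of cubic threefolds}
Let $Y$ be $\GIT$ or $\hM$, and let $C=\calT-\{\Xi\}$. By Proposition~\ref{P:2A5}, Lemma~\ref{L:stalk} applies to $\MK\to Y$ along $C$, with $c=9$. Hence $\calH^8(I_Y)|_C$ has rank
\[
b_8(\Phi)-b_6(\Phi)=3-2=1 .
\]
By (I3) it is a direct summand of the constant sheaf with stalk $H^8(\Phi)$. So $H^2_c(C,\calH^8(I_Y))$ is a one-dimensional summand of $H^2_c(C)\otimes H^8(\Phi)$, which is pure of weight $10$. Thus $\delta=1$ for both $\GIT$ and $\hM$.

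For $Y=\BG$, the complement of $U\cong\calB/\Gamma$ is finite, so $\delta=0$. Lemma~\ref{L:upper}, \eqref{E:strata} and Proposition~\ref{P:count} now give
\begin{alignat*}{2}
IP_t(\GIT)&\equiv w(\calM^s)+q^5&&\equiv q^{10}+q^9+2q^8+3q^7+4q^6+5q^5,\\
IP_t(\hM)&\equiv w(\calM^s)+w(E^s)+q^5&&\equiv q^{10}+2q^9+3q^8+5q^7+6q^6+8q^5,\\
IP_t(\BG)&\equiv w(\calM^s)+w(E^s)&&\equiv q^{10}+2q^9+3q^8+5q^7+6q^6+7q^5 .
\end{alignat*}
This proves the three middle rows of Theorem~\ref{T:main}.

\section{The cohomology of the toroidal compactification}\label{S:tor}

So far Lemma~\ref{L:stalk} has computed a stalk from a fiber. It can also be read in the other direction.

\begin{pro}[Independence of the resolution]\label{P:indep}
Let $Y$ be an irreducible projective variety of dimension $n\ge2$, and let $S\subset Y$ be a finite set. Let $f:M\to Y$ be a birational morphism from a projective orbifold that is an isomorphism over $Y-S$. Suppose that the fibers $\Phi_s$ over the points $s\in S$ are orbifolds of pure dimension $n-1$. Then the Betti numbers of the $\Phi_s$ and of $M$ depend only on $Y$ and $S$.
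\end{pro}

\begin{proof}
By Lemma~\ref{L:stalk},
\[
b_i(\Phi_s)=\sum_{k\ge0}\dim\calH^{i-2k}(I_Y)_s\qquad\text{for }i\le n-1 .
\]
Poincar\'e duality on $\Phi_s$ determines its other Betti numbers. By (W1) and (W2), we have $P_t(M)=w(Y-S)+\sum_{s\in S}P_t(\Phi_s)$.
\end{proof}

Take $Y=\BG$, and let $S$ be the set of cusps. The proposition applies to $\oBG\to\BG$, whose exceptional fibers are finite quotients of abelian varieties of dimension $9$. By Theorem~\ref{T:ACT} it also applies to the composition $\MK\to\hM\to\BG$, whose exceptional fibers are the orbifolds $D_{3D_4}$ and $D_{2A_5}$. Hence
\[
P_t(\oBG)=P_t(\MK).
\]
This is the last row, and Theorem~\ref{T:main} is proved. \qed

\end{document}
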